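\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\ci{\perp\!\!\!\perp}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\pa{\mathrm{pa}}
\def\nd{\mathrm{nd}}
\def\Loc{\mathrm{Loc}}
\def\loc{\mathrm{loc}}
\def\mpf{\mathfrak{p}}

\title{An Elementary Proof of the Algebraic Criterion for\\
Isomorphism of Directed Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roozbehani and Polyanskiy showed that two directed acyclic graphical models
agree up to relabeling exactly when their saturated conditional independence
ideals contain the same permutation invariants. We give a short, self-contained
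proof. The algebraic part, which includes Sullivant's saturation conjecture,
comes from solving one bilinear system in two ways. The passage from Gaussian to
arbitrary distributions comes from sorting the nodes by exchanges of neighbors.
The proof also shows that one explicit invariant per graph decides isomorphism.
\end{abstract}

\section{Introduction}

Take three random variables with covariance matrix $(\sigma_{ij})$ and the two
directed acyclic graphs (DAGs)
\[
1\to 2\to 3 \qquad\qquad 1\to 3\leftarrow 2 .
\]
The polynomial $\sigma_{12}\sigma_{13}\sigma_{23}$ is unchanged when the
variables are renamed. It vanishes on every Gaussian of the second model, where
$X_1$ and $X_2$ are independent, but not on every Gaussian of the first. So no
relabeling turns one model into the other. The main theorem of Roozbehani and
Polyanskiy \cite{RP} says that invariant polynomials always suffice to tell
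non-isomorphic models apart, and it describes these polynomials by a saturation.
Our question is: \textit{How little is needed to prove this theorem?}

The first graph already shows the algebraic idea. Its regression coefficients
$a,b$ satisfy
\[
\sigma_{12}=\sigma_{11}a,\qquad \sigma_{23}=\sigma_{22}b,\qquad
\sigma_{13}=\sigma_{12}b .
\]
Solving for the off-diagonal covariances leaves $\sigma_{11},\sigma_{22},
\sigma_{33},a,b$ free, so the system defines an affine space. Solving instead
for $a$ and $b$, where $\sigma_{11}\sigma_{22}\ne0$, leaves the conditional
independence equation $\sigma_{13}\sigma_{22}=\sigma_{12}\sigma_{23}$. Thus that
equation defines an open subset of an affine space. The same computation works
for every DAG.

The proof in \cite{RP} has three ingredients. The first is Conjecture~3.3 of
Sullivant \cite{Sul}, that the vanishing ideal of the Gaussian model is a
saturation of its conditional independence ideal. In \cite{RP} this is approached
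by eliminating the non-edge covariances one at a time and comparing dimensions.
Boege, Kubjas, Misra and Solus \cite{BKMS} pointed out inaccuracies in that
argument. They gave a short proof of the conjecture from a general saturation
lemma, and in their Appendix~C they repaired the argument of \cite{RP} to treat
the local Markov ideal and the parental minors. Boege and Solus \cite{BS} derive
the conjecture by transporting ideals through a birational isomorphism between
the ambient parameter and covariance spaces. These are the shortest earlier
proofs of the conjecture that we know. The second ingredient is that Gaussians
detect equivalence of DAGs; it is quoted in \cite{RP} from the work of Levitz,
Perlman and Madigan \cite{LPM} on separation and completeness. The third is that
a finite group permutes transitively the primes lying over a prime of its
invariant ring \cite[Exercise~5.13]{AM}.

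We assume none of the three. The simplifications are as follows.
\begin{itemize}
\item The saturation theorem becomes one ring isomorphism, \eqref{eq:iso} below.
No ambient birational map, transfer lemma or dimension count is needed. The
isomorphism gives at once the version with sorted local relations and parental
minors, along with primality and smoothness. Setting the variances to $1$ gives
the version for correlation matrices.
\item Equivalence of DAGs is settled by two test distributions and one induction,
without $d$-separation, faithful distributions or factorization of measures.
\item The step involving invariants uses a single explicit polynomial for each
graph.
\end{itemize}

Several of the ideas are borrowed. The bilinear equations go back to Wright's
path analysis \cite{Wri}. Sullivant \cite[Section~2 and Proposition~3.2]{Sul}
uses them to parametrize the model and to recover the parameters; what we add is
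to carry out both solutions at the level of rings, which identifies the saturated
ideal. The principle that identifiability leads to a saturation formula is that
of \cite{BKMS,BS}. Proposition~\ref{pro:equiv} is a known result: it combines the
criterion of Verma and Pearl \cite{VP} with the equivalence of ordered and local
Markov properties \cite{LDLL} and the Gaussian reduction. Our proof of it adapts
Chickering's covered edge reversals \cite{Chi}, although \cite{Chi} takes the
Verma--Pearl criterion as an input and we do not. The link between covered edges
and exchanges of neighbors in an order appears in \cite{MUWY,SWU}. Taking a
product over the group is the usual device for the exercise in \cite{AM}.

\subsection{Preliminaries}

All DAGs have node set $[n]$, and all distributions are laws of random vectors
$X\in\RR^n$. No densities are assumed. We write $A\ci B\mid K$ when $X_A$ and
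$X_B$ are conditionally independent given $X_K$; the index sets may overlap. This
relation is symmetric in $A$ and $B$, is unaffected by adding elements of $K$ to
$B$, and obeys the chain rule \cite[Chapter~6]{Kal}
\begin{equation}\label{eq:chain}
A\ci B\cup C\mid K
\quad\Longleftrightarrow\quad
A\ci B\mid K\ \text{ and }\ A\ci C\mid K\cup B .
\end{equation}

Let $\pa(v)$ be the set of parents of $v$, and $\nd(v)$ the set of nodes other
than $v$ that cannot be reached from $v$ by a directed path. A \emph{sort} of $G$
is a total order $<$ on $[n]$ with $u<v$ for every edge $u\to v$. The
\emph{skeleton} is the underlying undirected graph. A \emph{v-structure} is a
pair of edges $i\to k\leftarrow j$ with $i$ and $j$ distinct and non-adjacent.

\begin{definition}
The model $\Loc(G)$ consists of the distributions with
$v\ci\nd(v)\mid\pa(v)$ for all $v$. For a sort $<$, the sorted model $L(G,<)$
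consists of those with $v\ci\{u:u<v\}\mid\pa(v)$ for all $v$.
\end{definition}

\begin{definition}
For a permutation $\pi$, the DAG $\pi G$ has an edge $\pi(u)\to\pi(v)$ for each
edge $u\to v$ of $G$. Two DAGs are \emph{isomorphic} as models, written
$G\sim H$, if $\Loc(G)=\Loc(\pi H)$ for some $\pi$.
\end{definition}

\subsection{Notation}
\begin{itemize}
\item $\Sigma$ is the space of complex symmetric $n\times n$ matrices, and
$R=\CC[\Sigma]$ is the polynomial ring in the entries $\sigma_{ij}=\sigma_{ji}$.
\item $\sigma_{A,B}$ is the submatrix with rows $A$ and columns $B$, and $iK$
means $i$ followed by $K$. The empty determinant is $1$.
\item $\theta_0=\prod_{A\subset[n]}|\sigma_{A,A}|$ and
$S=\{\theta_0^m:m\ge0\}$. For an ideal $I$ and a polynomial $\theta$, the
saturation $(I:\theta^\infty)$ is the set of $f$ with $\theta^mf\in I$ for some
$m$. Thus $S^{-1}I\cap R=(I:\theta_0^\infty)$.
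\item $\loc(G)$ is the set of covariance matrices of Gaussians in $\Loc(G)$,
singular ones included, and $M_G$ is its positive definite part.
\item $\mpf_G\subset R$ is the vanishing ideal of $\loc(G)$, and
$X_G=V(\mpf_G)$ is its Zariski closure.
\item $g_{ij}=|\sigma_{iK,jK}|$ with $K=\pa(j)$, for $i\in\nd(j)\setminus K$.
These minors generate $I_G$. Given a sort, those with $i<j$ generate $I_G^<$.
\item $J_G$ is generated by the minors $|\sigma_{iK,jK}|$, with $i,j\notin K$
distinct, for which $i\ci j\mid K$ holds throughout $\Loc(G)$.
\item $\Pi$ is the symmetric group, acting on $R$ by
$\pi\sigma_{ij}=\sigma_{\pi(i)\pi(j)}$, and $R^\Pi$ is its ring of invariants.
\item $\hat\Sigma\subset\Sigma$ is the set of matrices with unit diagonal. Its
coordinate ring is $\hat R$, and $\hat I_G,\hat\theta_0,\hat S$ denote images in
$\hat R$. We write $\hat\mpf_G\subset\hat R$ for the vanishing ideal of
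$\loc(G)\cap\hat\Sigma$, and $\hat X_G=V(\hat\mpf_G)$.
\end{itemize}

\subsection{Overview of main results}

The goal is the criterion of \cite{RP},
\[
G\sim H\quad\Longleftrightarrow\quad
S^{-1}I_G\cap R^\Pi=S^{-1}I_H\cap R^\Pi ,
\]
together with its analogue over $\hat R$. Both are in Theorem~\ref{thm:main}.
The proof needs two facts. The set $M_G$ determines $\Loc(G)$
(Proposition~\ref{pro:equiv}), and $S^{-1}I_G\cap R$ is the prime ideal $\mpf_G$
(Theorem~\ref{thm:sat}). Beyond the rules of conditional independence listed
above, we use only basic properties of Gaussian vectors and polynomial rings and
the Schur complement formula. The randomized algorithm, tree models and
marginalization, also studied in \cite{RP}, play no part in the criterion and are
not treated here.

\section{Main results}

\subsection{Sorted Markov properties}

We begin with two moves that leave the sorted model unchanged.

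\begin{proposition}\label{pro:swap}
Let $i$ immediately precede $j$ in a sort $<$ of $G$, and let $<^*$ be the order
with $i$ and $j$ exchanged. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $i$ and $j$ are non-adjacent, and $G^*=G$.
\item $\pa(j)=\pa(i)\cup\{i\}$, and $G^*$ is $G$ with the edge $i\to j$ reversed.
\end{enumerate}
Then $<^*$ is a sort of $G^*$ and $L(G^*,<^*)=L(G,<)$.
\end{proposition}

\begin{proof}
Every edge of $G^*$ increases in $<^*$, and nodes other than $i,j$ keep their
parents and their predecessors. Put $U=\{u:u<i\}$. It remains to consider the two
relations
\[
i\ci U\mid\pa(i),\qquad j\ci U\cup\{i\}\mid\pa(j).
\]
By \eqref{eq:chain}, in case (a) they are together equivalent to
\[
i\ci U\mid\pa(i),\qquad j\ci U\mid\pa(j),\qquad i\ci j\mid U .
\]
In case (b) they are together equivalent to $\{i,j\}\ci U\mid K$, where
$K=\pa(i)$. Applying the same reasoning to $(G^*,<^*)$, with the roles of $i$ and
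$j$ exchanged, produces the same conditions.
\end{proof}

\subsection{Gaussian constraints}

The following standard fact holds for singular Gaussians as well.

\begin{proposition}\label{pro:gauss}
Let $X$ be Gaussian with covariance $\sigma$, and let $K\subset U$ and
$j\notin U$. Then $j\ci U\mid K$ if and only if there are real numbers
$\lambda_k$ with $\sigma_{ij}=\sum_{k\in K}\sigma_{ik}\lambda_k$ for all
$i\in U$.
\end{proposition}

\begin{proof}
Center $X$. The equations say that $X_j-\sum_k\lambda_kX_k$ is uncorrelated with
$X_U$, hence independent of it. In that case the law of $X_j$ given $X_U$ depends
only on $X_K$. Conversely, write $\EE[X_j\mid X_K]=\sum_k\lambda_kX_k$. If
$j\ci U\mid K$, this is also $\EE[X_j\mid X_U]$, so $X_j-\sum_k\lambda_kX_k$ is
uncorrelated with $X_U$.
\end{proof}

In particular, $i\ci j\mid K$ makes the columns of $\sigma_{iK,jK}$ dependent.
Therefore
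\begin{equation}\label{eq:sandwich}
I_G^<\subset I_G\subset J_G\subset\mpf_G .
\end{equation}

\subsection{DAG equivalence}

\begin{proposition}\label{pro:equiv}
Let $<$ be a sort of $G$ and $\prec$ a sort of $H$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L(G,<)=L(H,\prec)$.
\item $L(G,<)$ and $L(H,\prec)$ contain the same non-singular centered Gaussians
with unit variances.
\item $G$ and $H$ have the same skeleton and the same v-structures.
\end{enumerate}
Moreover, $L(G,<)=\Loc(G)$ for every sort.
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(c). Let $Z_1,\dots,Z_n$ be independent standard Gaussians. For a
node $k$ and a set $A\subset\pa_G(k)$, put
\[
X_k=\frac{Z_k+\sum_{a\in A}Z_a}{\sqrt{1+|A|}},\qquad X_v=Z_v\quad(v\ne k).
\]
In the order $<$, each $X_v$ with $v\ne k$ is independent of its predecessors,
and $Z_k$ is independent of the predecessors of $X_k$. So this law lies in
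$L(G,<)$, and by (b) in $L(H,\prec)$. Hence
\begin{equation}\label{eq:test}
u\ci v\mid\pa_H(v)\qquad\text{whenever $u\prec v$ are non-adjacent in $H$.}
\end{equation}

Let $i\to k$ be an edge of $G$ and take $A=\{i\}$. Then $X_i$ and $X_k$ are
dependent given any set of other coordinates, so $i$ and $k$ are adjacent in $H$
by \eqref{eq:test}. By symmetry the skeletons agree.

Let $i\to k\leftarrow j$ be a v-structure of $G$, named so that $i\prec j$, and
take $A=\{i,j\}$. Given any set of other coordinates that includes $X_k$, the
conditional covariance of $X_i$ and $X_j$ is $-1/3$. So $k\notin\pa_H(j)$ by
\eqref{eq:test}, and $H$ has the edge $j\to k$. Then $i\prec j\prec k$, so $H$
also has $i\to k$. By symmetry the v-structures agree.

(c)$\Rightarrow$(a). We use induction on the number of pairs that $<$ and $\prec$
order differently. If there are none, then $G=H$ because the skeletons agree.
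Otherwise, list the nodes in the order $<$, and let $i,j$ be the first
consecutive pair with $j\prec i$. By this choice, $k<i$ implies $k\prec i$.

We claim that Proposition~\ref{pro:swap} applies to $i,j$. This is clear if they
are non-adjacent. If they are adjacent, then $i\to j$ in $G$ and $j\to i$ in $H$.
Let $k\neq i$ be a parent in $G$ of $i$ or of $j$, so that $k<i$ and $k\prec i$.
\begin{itemize}
\item If $k$ were adjacent to $j$ but not to $i$, then $k\to j\leftarrow i$ would
be a v-structure of $G$ and not of $H$.
\item If $k$ were adjacent to $i$ but not to $j$, then $k\to i\leftarrow j$ would
be a v-structure of $H$ and not of $G$.
\end{itemize}
So $k$ is adjacent to both, and is a parent of both in $G$. Thus
$\pa_G(j)=\pa_G(i)\cup\{i\}$, as claimed.

We obtain $L(G^*,<^*)=L(G,<)$. By the implication (a)$\Rightarrow$(c), already
proved, $G^*$ has the skeleton and v-structures of $G$, hence of $H$. The order
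$<^*$ disagrees with $\prec$ on one pair fewer, so $L(G^*,<^*)=L(H,\prec)$ by
induction.

Finally, taking $H=G$ shows that $L(G,<)$ does not depend on the sort. It
contains $\Loc(G)$, since predecessors are non-descendants. It is contained in
$\Loc(G)$, since for each $v$ there is a sort that lists $\nd(v)$ first and $v$
next.
\end{proof}

\subsection{DAG varieties and ideals}

Fix a sort $<$ of $G$, and let $E$ be the edge set. Introduce an unknown
$\lambda_{kj}$ for each edge $k\to j$, and consider the bilinear system
\begin{equation}\label{eq:system}
\sigma_{ij}=\sum_{k\in\pa(j)}\sigma_{ik}\lambda_{kj}
\qquad\text{for all } i<j .
\end{equation}
By Propositions~\ref{pro:gauss} and~\ref{pro:equiv}, $\loc(G)$ is the set of real
positive semidefinite matrices for which \eqref{eq:system} has a real solution
$\lambda$.

\begin{theorem}\label{thm:sat}
Let $\theta\in R$ be non-zero at the identity matrix and divisible by each minor
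$|\sigma_{\pa(j),\pa(j)}|$, for example $\theta=\theta_0$. Let $I$ be an ideal
with $I_G^<\subset I\subset\mpf_G$, for example $I_G$ or $J_G$.
\begin{enumerate}[(a)]
\item $\mpf_G$ is prime, is the vanishing ideal of $M_G$, and equals
$(I:\theta^\infty)$.
\item $V(I)=X_G\cup B$ with $B$ Zariski closed and contained in $\{\theta=0\}$.
\item $X_G\cap\{\theta\ne0\}$ is isomorphic to a non-empty open subset of
$\CC^{n+|E|}$. In particular it is smooth, and $X_G$ is rational of dimension
$n+|E|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be the quotient of $R[\lambda]$ by the equations \eqref{eq:system}, and
let $\varphi:R\to T$ be the natural map.

\emph{Solving for $\sigma$.} There is one equation for each off-diagonal entry
$\sigma_{ij}$, and the entries on its right side have both indices before $j$.
Taking $j$ in increasing order, the system therefore just defines each
off-diagonal entry as a polynomial in $\lambda$ and the diagonal
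$s=(\sigma_{11},\dots,\sigma_{nn})$. So $T=\CC[s,\lambda]$, and
$\varphi(f)=f\circ\Phi$, where $\Phi(s,\lambda)$ is the unique symmetric matrix
with diagonal $s$ that satisfies \eqref{eq:system}. Since $\Phi(\mathbf 1,0)$ is
the identity, $\varphi(\theta)\neq0$.

The image of $\Phi$ contains $\loc(G)$. On the other hand, $\Phi(s,\lambda)$ is
positive definite, and so lies in $M_G$, for all real $(s,\lambda)$ near
$(\mathbf 1,0)$. A polynomial vanishing on a non-empty open subset of
$\RR^{n+|E|}$ is zero. Hence $\loc(G)$ and $M_G$ both have vanishing ideal
$\ker\varphi$, which is prime.

\emph{Solving for $\lambda$.} Invert $\theta$, fix $j$, and put $K=\pa(j)$. The
equations with $i\in K$ say precisely that
$\lambda_{K,j}=\sigma_{K,K}^{-1}\sigma_{K,j}$. After this substitution, the
equation for $i\notin K$ reads
\begin{equation}\label{eq:schur}
0=\sigma_{ij}-\sigma_{i,K}\,\sigma_{K,K}^{-1}\,\sigma_{K,j}
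=g_{ij}\big/|\sigma_{K,K}| .
\end{equation}
So $T[1/\varphi(\theta)]$ is the quotient of $R[1/\theta]$ by $I_G^<$.

The two descriptions of $T$ give an isomorphism of $R$-algebras
\begin{equation}\label{eq:iso}
R[1/\theta]\big/I_G^<R[1/\theta]\ \cong\ \CC[s,\lambda][1/\varphi(\theta)] .
\end{equation}
The map from $R$ to the left side has kernel $(I_G^<:\theta^\infty)$. The map to
the right side has kernel $\ker\varphi=\mpf_G$, because $\CC[s,\lambda]$ is a
domain and $\varphi(\theta)\ne0$. This proves (a) for $I_G^<$. It follows for
every $I$ in between, since $(\mpf_G:\theta^\infty)=\mpf_G$. By (a), $V(I)$ and
$X_G$ agree where $\theta\ne0$, which is (b). Also by (a), the left side of
\eqref{eq:iso} is the coordinate ring of $X_G\cap\{\theta\ne0\}$, which is (c).
\end{proof}

\begin{theorem}\label{thm:hat}
The ideal $\hat\mpf_G$ is prime, is the vanishing ideal of $M_G\cap\hat\Sigma$,
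and equals $\hat S^{-1}\hat I_G\cap\hat R$. The set $V(\hat I_G)$ agrees with
$\hat X_G$ where $\hat\theta_0\ne0$, and there it is isomorphic to a non-empty
open subset of $\CC^{|E|}$. The same holds with $\hat I_G^<$ or $\hat J_G$ in
place of $\hat I_G$.
\end{theorem}

\begin{proof}
Set $s=\mathbf 1$ throughout the preceding proof. Then $R$ becomes $\hat R$, the
ring $T$ becomes $\CC[\lambda]$, and $\Phi(\mathbf 1,\lambda)$ lies in
$M_G\cap\hat\Sigma$ for all real $\lambda$ near $0$. Every other step is
unchanged.
\end{proof}

\begin{remark}
Neither of the following observations is used later.
\begin{enumerate}[(a)]
\item If $A\ci B\mid K$ for disjoint sets $A,B,K$, then
Proposition~\ref{pro:gauss} bounds the rank of $\sigma_{A\cup K,B\cup K}$ by
$|K|$. So Sullivant's ideal, generated by the minors expressing these bounds for
the relations implied by $G$, lies between $I_G^<$ and $\mpf_G$.
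Theorem~\ref{thm:sat}(a) thus contains \cite[Conjecture~3.3]{Sul}.
\item One also has $\hat X_G=X_G\cap\hat\Sigma$, as stated in \cite{RP}. The
inclusion $\subset$ is clear. Conversely, the image of $\Phi$ is constructible,
so its Euclidean closure is $X_G$. A point of $X_G\cap\hat\Sigma$ is therefore a
limit of matrices $\Phi(s,\lambda)$ with $s\to\mathbf 1$. Put
$d_i=s_i^{-1/2}\to1$. Multiplying entry $(i,j)$ by $d_id_j$ keeps the limit and
produces $\Phi(\mathbf 1,\lambda')\in\hat X_G$, where
$\lambda'_{kj}=\lambda_{kj}d_j/d_k$.
\end{enumerate}
\end{remark}

\begin{example}
The ideals $I_G^<$ and $I_G$ are identified in \cite{RP}, but they can differ
before saturation. Let $n=3$, let $1\to2$ be the only edge, and sort the nodes as
$3,1,2$. Then $I_G^<=(\sigma_{13},\sigma_{11}\sigma_{23})$, whereas
$I_G=(\sigma_{13},\sigma_{23})$. By Theorems~\ref{thm:sat} and~\ref{thm:hat}, the
criterion below is the same for either choice.
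\end{example}

\subsection{The algebraic criterion}

Choose a sort of $G$ and define
\[
F_G=\sum_{i<j,\ i\notin\pa(j)}g_{ij}^2,\qquad
N_G=\prod_{\pi\in\Pi}\pi F_G\ \in\ I_G^<\cap R^\Pi .
\]
For a real positive definite matrix $\sigma$, solving \eqref{eq:system} for
$\lambda$ as in \eqref{eq:schur} shows that
\begin{equation}\label{eq:F}
\sigma\in M_G\quad\Longleftrightarrow\quad F_G(\sigma)=0 .
\end{equation}
Relabeling a graph together with its sort gives $\pi F_G=F_{\pi G}$ and
$\pi\mpf_G=\mpf_{\pi G}$.

\begin{theorem}\label{thm:main}
For DAGs $G$ and $H$ on $[n]$, the following are equivalent.
\begin{enumerate}[(a)]
\item $G\sim H$.
\item $S^{-1}I_G\cap R^\Pi=S^{-1}I_H\cap R^\Pi$.
\item $N_H\in\mpf_G$ and $N_G\in\mpf_H$.
\item $\hat S^{-1}\hat I_G\cap\hat R^\Pi=\hat S^{-1}\hat I_H\cap\hat R^\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sat}, condition (b) says that
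$\mpf_G\cap R^\Pi=\mpf_H\cap R^\Pi$.

(a)$\Rightarrow$(b). If $\Loc(G)=\Loc(\pi H)$, then $\mpf_G=\pi\mpf_H$, and an
invariant lies in $\pi\mpf_H$ exactly when it lies in $\mpf_H$.

(b)$\Rightarrow$(c). We have $N_G\in\mpf_G\cap R^\Pi$ and
$N_H\in\mpf_H\cap R^\Pi$.

(c)$\Rightarrow$(a). Since $\mpf_G$ is prime, it contains some factor $F_{\pi H}$
of $N_H$. By \eqref{eq:F}, $M_G\subset M_{\pi H}$. Likewise
$M_H\subset M_{\rho G}$ for some $\rho$. With $\tau=\pi\rho$ we get
\[
M_G\subset M_{\pi H}\subset M_{\tau G}\subset M_{\tau^2G}\subset\cdots .
\]
As $\tau$ has finite order, the chain returns to $M_G$. So $M_G=M_{\pi H}$, and
Proposition~\ref{pro:equiv} gives $\Loc(G)=\Loc(\pi H)$.

(a)$\Leftrightarrow$(d). Repeat the three steps in $\hat R$, using
Theorem~\ref{thm:hat} and the images of $F_G,N_G,F_H,N_H$. The last step now
gives $M_G\cap\hat\Sigma=M_{\pi H}\cap\hat\Sigma$, which is condition (b) of
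Proposition~\ref{pro:equiv}.
\end{proof}

\subsection{Other ground rings}

The system \eqref{eq:system} and the polynomials $\theta_0$, $g_{ij}$ and $N_G$
have integer coefficients. Hence \eqref{eq:iso}, with $\theta=\theta_0$, holds
over any subring $\Bbbk$ of $\CC$, and the saturation of $I_G$ formed in
$\Bbbk[\Sigma]$ is $\mpf_G\cap\Bbbk[\Sigma]$. Condition (b) of
Theorem~\ref{thm:main} over $\CC$ therefore implies the same condition over
$\Bbbk$, which in turn implies (c). So the criterion is also valid over
$\mathbb Z$, $\mathbb Q$ and $\RR$.

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative
Algebra}, Addison-Wesley, 1969.

\bibitem{BKMS} T.~Boege, K.~Kubjas, P.~Misra and L.~Solus, Colored Gaussian
directed acyclic graphical models, arXiv:2404.04024.

\bibitem{BS} T.~Boege and L.~Solus, Real birational implicitization for
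statistical models, arXiv:2410.23102.

\bibitem{Chi} D.~M. Chickering, A transformational characterization of equivalent
Bayesian network structures, \emph{Proc.\ Uncertainty in Artificial
Intelligence}, 1995; arXiv:1302.4938.

\bibitem{Kal} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
Springer, 2002.

\bibitem{LDLL} S.~L. Lauritzen, A.~P. Dawid, B.~N. Larsen and H.-G. Leimer,
Independence properties of directed Markov fields, \emph{Networks} 20 (1990),
491--505.

\bibitem{LPM} M.~Levitz, M.~D. Perlman and D.~Madigan, Separation and
completeness properties for AMP chain graph Markov models, \emph{Ann.\ Statist.}
29 (2001), 1751--1784.

\bibitem{MUWY} F.~Mohammadi, C.~Uhler, C.~Wang and J.~Yu, Generalized
permutohedra from probabilistic graphical models, arXiv:1606.01814.

\bibitem{RP} H.~Roozbehani and Y.~Polyanskiy, Algebraic methods of classifying
directed graphical models, arXiv:1401.5551.

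\bibitem{SWU} L.~Solus, Y.~Wang and C.~Uhler, Consistency guarantees for greedy
permutation-based causal inference algorithms, arXiv:1702.03530.

\bibitem{Sul} S.~Sullivant, Algebraic geometry of Gaussian Bayesian networks,
\emph{Adv.\ in Appl.\ Math.} 40 (2008), 482--513; arXiv:0704.0918.

\bibitem{VP} T.~Verma and J.~Pearl, Equivalence and synthesis of causal models,
\emph{Proc.\ Uncertainty in Artificial Intelligence}, 1990.

\bibitem{Wri} S.~Wright, The method of path coefficients, \emph{Ann.\ Math.\
Statist.} 5 (1934), 161--215.

\end{thebibliography}

\end{document}
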